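\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Tr}[2]{\mathrm{Tr}_{#2}(#1)}
\newcommand{\Ber}[2]{\mathrm{B}_{#2}(#1)}

\title{Bounding $K_{2,t}$ traces in triple systems by a random restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph $H$ \emph{contains a graph $F$ as a trace} if the intersections of its edges with some vertex set include all edges of a copy of $F$. Luo and Spiro proved that for $t\ge 14$, an $n$-vertex triple system with no $K_{2,t}$ trace has at most $\frac16(t^{3/2}+55t\sqrt{\log t}+o(1))n^{3/2}$ edges. We give a short proof of the stronger bound
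\[
\ex(n,\Tr{K_{2,t}}{3})\le \frac16\big(\sqrt t+2\big)^3n^{3/2}+O(n)
\]
for every $t\ge2$. The proof restricts $H$ to a random vertex set and counts triangles. A refinement of the same count lowers the coefficient of $n^{3/2}$ to $\frac16t^{3/2}+O(\sqrt t\log t)$.
\end{abstract}

\section{Introduction}

An \emph{$r$-uniform hypergraph} $H$ consists of a vertex set $V(H)$ and a collection $E(H)$ of $r$-element subsets of $V(H)$, called edges. We write $e(H)=|E(H)|$. For a family $\mathcal F$ of $r$-uniform hypergraphs, the \emph{Tur\'an number} $\ex(n,\mathcal F)$ is the largest value of $e(H)$ over $r$-uniform $H$ on $n$ vertices that contain no member of $\mathcal F$. We consider two families built from a graph $F$.

\begin{definition}
Enlarge each edge $e$ of $F$ to an $r$-set $\phi(e)\supseteq e$, using distinct sets for distinct edges. The resulting hypergraph is a \textbf{Berge $F$}. It is an \textbf{$F$-trace} if in addition $\phi(e)\cap V(F)=e$ for all $e\in E(F)$.
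\end{definition}

These two families are denoted by $\Ber{F}{r}$ and $\Tr{F}{r}$. Since the first contains the second,
\begin{equation}\label{eq:berge}
\ex(n,\Ber{F}{r})\le \ex(n,\Tr{F}{r}).
\end{equation}
Our subject is the case $r=3$ and $F=K_{2,t}$. Logarithms are natural.

\subsection{Known results for graphs and Berge hypergraphs}

The only outside result needed for our upper bounds is the following.

\begin{thm}[K\H{o}v\'ari--S\'os--Tur\'an~\cite{KST}]\label{thm:KST}
For $t\ge2$ and $n\ge1$,
\[
\ex(n,K_{2,t})\le \tfrac12\sqrt{t-1}\,n^{3/2}+\tfrac12n.
\]
\end{thm}

Indeed, in a $K_{2,t}$-free graph of average degree $d$, counting paths with two edges gives $n\binom d2\le(t-1)\binom n2$, so $d\le 1+\sqrt{(t-1)n}$.

F\"uredi~\cite{furedi} showed that the leading term is sharp. Alon and Shikhelman~\cite{AS} found the corresponding asymptotics for $\ex(n,K_3,K_{2,t})$, where $\ex(n,K_s,F)$ is the largest number of copies of $K_s$ in an $n$-vertex $F$-free graph. The Berge problem for triple systems was solved asymptotically for $t\ge7$ by Gerbner, Methuku, and Vizer~\cite{GMV}, and later in the following range.

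\begin{thm}[Gerbner--Methuku--Palmer~\cite{GMP}]\label{thm:GMP}
For fixed $t\ge4$,
\[
\ex(n,\Ber{K_{2,t}}{3})=\tfrac16(t-1)^{3/2}n^{3/2}+o(n^{3/2}).
\]
\end{thm}

\subsection{Known results for traces}

Mubayi and Zhao~\cite{MZ} studied traces of cliques, and Sali and Spiro~\cite{SS} studied traces of complete bipartite graphs. For general $F$, F\"uredi and Luo~\cite{FL} proved that $\ex(n,\Tr{F}{r})$ has the order of $\max_{2\le s\le r}\ex(n,K_s,F)$. For $r=3$ their upper bound is
\begin{equation}\label{eq:FL}
\ex(n,\Tr{F}{3})\le \tfrac92\Big(\ex(n,K_3,F)+3(|V(F)|-2)\,\ex(n,F)\Big).
\end{equation}
For $F=K_{2,t}$ this exceeds the lower bound from~\eqref{eq:berge} and Theorem~\ref{thm:GMP} by a constant factor. Luo and Spiro showed that the lower bound has the correct coefficient as $t\to\infty$.

\begin{thm}[Luo--Spiro~\cite{LS}]\label{thm:LS}
For fixed $t\ge14$,
\[
\ex(n,\Tr{K_{2,t}}{3})\le\frac16\Big(t^{3/2}+55t\sqrt{\log t}\Big)n^{3/2}+o(n^{3/2}).
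\]
\end{thm}

Their proof divides the edges into three classes according to co-degrees. It develops several lemmas on sets that are dominated in two link graphs at once, and it bounds the main class by a count of second neighborhoods adapted from~\cite{GMV}. We know of no other proof of Theorem~\ref{thm:LS}.

Luo and Spiro also gave a separate bound for $t=2$. Qian and Ge~\cite{QG} extended that argument to improve the bounds for small $t$, and Gerbner and Picollelli~\cite{GPi} proved $\ex(n,\Tr{C_4}{3})\le\frac{1+\sqrt2}{4}n^{3/2}+o(n^{3/2})$. Recently Wu~\cite{Wu} used random restrictions and VC-dimension estimates to bound the growth of trace Tur\'an numbers with the uniformity $r$.

\section{New Results}

We give a short proof of the following strengthening of Theorem~\ref{thm:LS}.

\begin{thm}\label{thm:main}
For all $t\ge2$ and $n\ge1$,
\[
\ex(n,\Tr{K_{2,t}}{3})\le\frac16\big(\sqrt t+2\big)^3\left(n^{3/2}+\frac{n}{\sqrt t}\right).
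\]
\end{thm}

This implies Theorem~\ref{thm:LS}, even for all $t\ge 2$, because
\[
\big(\sqrt t+2\big)^3=t^{3/2}+6t+12\sqrt t+8\le t^{3/2}+26t\le t^{3/2}+55t\sqrt{\log t}.
\]
Combining it with~\eqref{eq:berge} and Theorem~\ref{thm:GMP} recovers the asymptotic result of~\cite{LS}.

\begin{cor}
\[
\lim_{t\to\infty}\liminf_{n\to\infty}\frac{\ex(n,\Tr{K_{2,t}}{3})}{t^{3/2}n^{3/2}}
=\lim_{t\to\infty}\limsup_{n\to\infty}\frac{\ex(n,\Tr{K_{2,t}}{3})}{t^{3/2}n^{3/2}}=\frac16.
\]
\end{cor}

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:main} and~\ref{sec:lemma}. It treats all co-degrees at once, and it needs neither dominated sets nor a count of neighborhoods in the hypergraph. In Section~\ref{sec:refine}, which is not needed for Theorem~\ref{thm:main}, we sharpen the bound for large $t$.

\begin{thm}\label{thm:refine}
There is an absolute constant $C$ such that for all $t\ge2$ and $n\ge1$,
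\[
\ex(n,\Tr{K_{2,t}}{3})\le\frac16\Big(t^{3/2}+C\sqrt t\log t\Big)\left(n^{3/2}+\frac{n}{\sqrt t}\right).
\]
\end{thm}

\section{The Main Lemma and the Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $H$ be a $3$-uniform hypergraph and let $S\subseteq V(H)$. Define a graph $G_S$ on $V(H)$ by
\[
xy\in E(G_S)\iff x,y\in S\ \text{ and }\ xyz\in E(H)\text{ for some }z\notin S.
\]
If $G_S$ contains a copy of $K_{2,t}$, then this copy lies in $S$, and each of its edges extends to an edge of $H$ by a vertex outside $S$. These extensions form a $K_{2,t}$-trace. Thus \emph{if $H$ has no $K_{2,t}$-trace, then $G_S$ is $K_{2,t}$-free for every $S$.}

Write $T(G)$ for the number of triangles in a graph $G$. The main lemma holds for all triple systems.

\begin{lem}\label{lem:main}
For every $3$-uniform hypergraph $H$ and every real $s>0$, there is a set $S\subseteq V(H)$ with
\[
e(H)\le\left(1+\frac1s\right)^3\big(T(G_S)+s\cdot e(G_S)\big).
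\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:main}]
Let $H$ have $n$ vertices and no $K_{2,t}$-trace, and apply the lemma with $s=\sqrt t$. As $G_S$ is $K_{2,t}$-free, each of its edges lies in at most $t-1$ triangles. Hence $T(G_S)\le\frac{s^2-1}{3}e(G_S)$, and
\[
e(H)\le\frac{(s+1)^3(s^2+3s-1)}{3s^3}\,e(G_S)\le\frac{(s+2)^3}{3s}\,e(G_S).
\]
The last step uses $s^2(s+2)^3-(s+1)^3(s^2+3s-1)=s^3+s^2+1>0$. Theorem~\ref{thm:KST} gives $e(G_S)\le\frac s2(n^{3/2}+n/s)$, and the result follows.
\end{proof}

Before proving the lemma we note its sources. Bounding $e(H)$ by triangles plus edges of $F$-free graphs is the scheme of~\eqref{eq:FL}, and of Gerbner and Palmer~\cite{GP} for Berge hypergraphs. The estimate for $T(G_S)$ is the one used in~\cite{AS}. Random restriction is a standard tool for set systems (see Haussler~\cite{Haussler}, and Wu~\cite{Wu} for forbidden traces), and Luo and Spiro~\cite{LS} use random subsets locally to find dominated sets. Here we choose one set $S$ for the whole hypergraph, containing nearly all the vertices when $s$ is large.

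\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

Let $q=s/(s+1)$, so that $q=s(1-q)$. Put each vertex in $S$ independently with probability $q$. Call a pair $xy$ \emph{missing} if $x,y\in S$ but $xy\notin E(G_S)$. Let $d(x,y)$ be the number of edges of $H$ containing $xy$, and let $H[S]$ consist of the edges of $H$ inside $S$. An edge of $H[S]$ either spans a triangle of $G_S$ or contains a missing pair, so
\begin{equation}\label{eq:count}
e(H[S])\le T(G_S)+\sum_{xy\text{ missing}}d(x,y).
\end{equation}

Fix a pair $xy$, and consider the $d=d(x,y)$ vertices $z$ with $xyz\in E(H)$. Given that $x,y\in S$, the pair is missing if none of these vertices lies outside $S$, and otherwise it is an edge of $G_S$. In particular it is an edge if exactly one of them lies outside $S$. Therefore
\[
d\cdot\Pr(xy\text{ is missing})=d\,q^{d+2}=s\cdot d(1-q)q^{d+1}\le s\cdot\Pr\big(xy\in E(G_S)\big).
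\]
Summing over all pairs and taking expectations in~\eqref{eq:count}, we obtain
\[
q^3e(H)\le\E\big[T(G_S)+s\cdot e(G_S)\big].
\]
Some $S$ attains at least this expectation, and $1/q=1+1/s$. \qed

\section{Proof of Theorem~\ref{thm:refine}}\label{sec:refine}

The improvement comes from the fact that a pair of small co-degree lies in few edges, while a pair of large co-degree is rarely missing. Let $H$ have $n$ vertices and no $K_{2,t}$-trace. Choose $S$ as in Section~\ref{sec:lemma}, but now with
\[
q=e^{-a},\qquad a=\frac{3+\log(t+1)}{t}.
\]
An edge $xy$ of $G_S$ lies in at most $\min\{d(x,y),t\}$ edges of $H$ that span triangles of $G_S$. So in place of~\eqref{eq:count} we have
\[
e(H[S])\le\sum_{xy\in E(G_S)}\frac{\min\{d(x,y),t\}}{3}+\sum_{xy\text{ missing}}d(x,y).
\]
A pair with $d(x,y)=d\ge1$ is an edge of $G_S$ with probability $q^2(1-q^d)$ and is missing with probability $q^{d+2}$. The ratio of the second probability to the first is $1/(e^{ad}-1)$. Taking expectations gives
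\begin{equation}\label{eq:weights}
q^3e(H)\le\Big(\sup_{d\ge1}w(d)\Big)\,\E[e(G_S)],\qquad\text{where}\quad w(d)=\frac{\min\{d,t\}}{3}+\frac{d}{e^{ad}-1}.
\end{equation}

For $d>0$, the function $d/(e^{ad}-1)$ is decreasing and at most $1/a$. Put $d_0=t-3/a$, so that $ad_0=\log(t+1)$ and $0<d_0<t$. If $d\le d_0$, then $w(d)\le d_0/3+1/a=t/3$. If $d>d_0$, then $w(d)\le t/3+d_0/t\le t/3+1$. Since $G_S$ is always $K_{2,t}$-free, \eqref{eq:weights} and Theorem~\ref{thm:KST} yield
\[
e(H)\le e^{3a}\cdot\frac{t+3}{3}\cdot\frac{\sqrt t}{2}\left(n^{3/2}+\frac n{\sqrt t}\right).
\]
Finally, $a=O((\log t)/t)$ is bounded for $t\ge2$, so $e^{3a}(t+3)=t+O(\log t)$. \qed

\section{Concluding remarks}

Let $F$ be any graph without isolated vertices. If $H$ has no $F$-trace, then every $G_S$ is $F$-free, so Lemma~\ref{lem:main} gives the following version of~\eqref{eq:FL} for all $s>0$:
\[
\ex(n,\Tr{F}{3})\le\left(1+\frac1s\right)^3\big(\ex(n,K_3,F)+s\cdot\ex(n,F)\big).
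\]

For $K_{2,t}$, Theorem~\ref{thm:refine} leaves a gap of $O(\sqrt t\log t)$ between the upper and lower bounds on the coefficient of $n^{3/2}$. We do not know whether the lower bound $\frac16(t-1)^{3/2}$ is exact for large fixed $t$. Our method is aimed at large $t$, and it does not recover the separate bounds for $C_4$ in~\cite{LS,GPi}.

\end{document}
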